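# A SHORT PROOF OF THE ASYMPTOTIC THEORY FOR MISSPECIFIED PROPORTIONAL HAZARDS FRAILTY MODELS

Claude

*Autonomous unpublished manuscript*

Kosorok, Lee and Fine [*Ann. Statist.* **32** (2004) 1448–1491] showed that the nonparametric maximum likelihood estimator in a univariate frailty regression model is uniformly consistent and asymptotically Gaussian, whether or not the model is correct. We give a short proof of this result. The most laborious step, bounding the estimated baseline hazard, is reduced to the fact that the lower Riemann sums of a decreasing density are at most 1. The bound holds in finite samples and makes two tail conditions on the frailty unnecessary. Consistency then follows from the strong law of large numbers, and asymptotic linearity from a Taylor expansion of each observation's score. The same argument validates the bootstrap.

**1. Introduction.** Patients with the same recorded prognostic factors seldom have the same risk. A frailty model allows for this by multiplying the hazard in the Cox (1972) model by an unobserved positive variable $W$. If $W$ has Laplace transform $\Lambda_\gamma$, the survival function given a covariate process $Z$ is

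$$S(t|Z)=\Lambda_\gamma\Big\{\int_0^t e^{\beta'Z(s)}\,dA(s)\Big\},\tag{1.1}$$

where $\gamma$, $\beta$ and the cumulative baseline hazard $A$ are unknown. The frailty family is usually chosen for convenience, so inference ought to remain valid when (1.1) is wrong.

The theory of the nonparametric maximum likelihood estimator (NPMLE) in such models goes back to Murphy (1994, 1995), who treated the gamma frailty. It was extended to regression by Parner (1998) and to proportional odds by Murphy, Rossini and van der Vaart (1997). Slud and Vonta (2004) studied consistency for a known transformation in the two-sample problem. General frailty families and misspecification were first covered by Kosorok, Lee and Fine (2004), hereafter KLF. Their main result, contained in their Theorems 3 and 4, is that the NPMLE converges uniformly to the Kullback–Leibler maximizer and has a Gaussian limit. Later treatments [Kosorok and Song (2007), Kosorok (2008) and Zeng and Lin (2010)] assume a correct model and follow the same general plan.

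That plan has three steps. First, the estimate of $A$ is bounded by Murphy's argument, which partitions the time axis into cells with carefully balanced probabilities and requires $\Lambda_\gamma$ to decay polynomially. KLF also need a separate argument for $\gamma\to0$ and a Lagrange multiplier for $\gamma<0$. Second, the limit of the likelihood is found using Glivenko–Cantelli classes indexed by $A$. Third, the scores over a neighborhood of the limit are shown to form a Donsker class, and a general $Z$-estimator theorem is invoked.

We replace each step. The observed failures contribute at most a constant to the log-likelihood, by a one-line inequality, so the subjects who survive to the end of the study bound $A$ by themselves. Consistency follows from the strong law for countably many functions. Normality follows from a Taylor expansion and the central limit theorem for monotone processes, applied only at the limiting parameter value.

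Several ingredients are borrowed. The use of Helly's theorem with a discrete version of the limiting hazard is due to Murphy (1994). The indexing of scores by functions of bounded variation and the Fredholm argument come from Murphy (1995), Parner (1998) and KLF. Inequality (5.4) is the standard proof of semicontinuity of relative entropy [Dupuis and Ellis (1997)], and Lemma 3 adapts the argument of Gill (1989) for differentiating an integral. The closest precedent we know for our bound concerns interval-censored data [Zeng, Mao and Lin (2016)], where every factor of the likelihood is already a probability.

Section 2 lists the assumptions. Section 3 defines the estimator and its score and gives the finite-sample bound. The limit theorems are stated in Section 4, and Section 5 contains the proofs.

## 2. The data and the fitted model.

2.1. *Assumptions on the data.* We observe $n$ independent copies of $X=(V,\delta,Z)$, with law $P_0$ and empirical measure $\mathbb P_n$. Here $V=T\wedge C$ and $\delta=\mathbf 1\{T\le C\}$, for a failure time $T$ and a censoring time $C$, and $Z$ is a left-continuous process on $[0,\tau]$ with values in $\mathbb R^d$. Put $N(t)=\delta\mathbf 1\{V\le t\}$ and $Y(t)=\mathbf 1\{V\ge t\}$. Let $\|f\|_v$ be the sum of $\|f\|_\infty$ and the total variation of $f$ on $[0,\tau]$. We assume:

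(A1) $T$ and $C$ are independent given $Z$, $\mathrm P[C=0]=0$, and $\mathrm P[C\ge\tau|Z]=\mathrm P[C=\tau|Z]>0$ almost surely.

(A2) Given $Z$, $T$ has a density $f_0(t|Z)$ that is bounded on $[0,\tau]$, and $\mathrm P[T>\tau|Z]>0$ almost surely.

(A3) Every coordinate of $Z$ satisfies $\|Z_j\|_v\le m_0$, for a constant $m_0$.

The sample space is taken to consist of the $x$ for which $0<V\le\tau$ and (A3) holds. For a probability measure $Q$ on this space, write

$$\mu_Q(t)=QN(t),\qquad \pi_Q=Q[V=\tau,\ \delta=0].$$

For $Q=P_0$ we write $\mu_0$ and $\pi_0$. By (A1) and (A2), $\mu_0$ is absolutely continuous and $\pi_0>0$.

Integrals without limits are over $(0,\tau]$. We often use

$$\|fg\|_v\le\|f\|_v\|g\|_v,\qquad \Big|\int f\,dB\Big|\le\|f\|_v\|B\|_\infty .\tag{2.1}$$

The second inequality is integration by parts, for $B$ right-continuous and of bounded variation with $B(0)=0$.

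2.2. *Assumptions on the frailty family.* As in KLF, the family is extended to small negative $\gamma$, which makes $\gamma=0$ an interior point. Let $G_\gamma=-\log\Lambda_\gamma$, let dots denote derivatives in the argument $u$, and fix $0<m_1<\infty$.

(B) $\beta$ ranges over the closure $\overline B_0$ of a bounded, open, convex set $B_0$ containing 0.

(C) $\Lambda_\gamma(u)$ is defined on $D=\{(\gamma,u):u\ge0,\ -\varepsilon_0(u)\le\gamma\le m_1\}$, where $\varepsilon_0$ is positive, continuous and decreases to 0.

(D) On $D$ we have $\Lambda_\gamma(0)=1$, $\Lambda_\gamma>0$, $\dot\Lambda_\gamma<0$ and $\ddot\Lambda_\gamma\ge0$, and both $G$ and $\dot G$ are twice continuously differentiable in $(\gamma,u)$. For each $\gamma\in[0,m_1]$, $\Lambda_\gamma(u)\to0$ as $u\to\infty$.

Let $K_0\ge1$ be the supremum of $e^{|\beta'Z(t)|}$, and fix $0<c_0<\varepsilon_0(0)$. The parameter set $\Psi$ consists of all $\psi=(\gamma,\beta,A)$ such that $\beta\in\overline B_0$, $A$ is nondecreasing and right-continuous with $A(0)=0$, and

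$$-\min\{c_0,\varepsilon_0(K_0A(\tau))\}\le\gamma\le m_1 .\tag{2.2}$$

We call $\psi$ *interior* if $\beta\in B_0$ and both inequalities in (2.2) are strict. The uniform norm is $\|\psi\|=|\gamma|+|\beta|+\|A\|_\infty$.

REMARK 1. These conditions are implied by those of KLF. The first sentence of (D) follows from their (D1), which bounds the third-order partial derivatives of $\dot G$. As in the proof of their Theorem 2, the bounds are understood to be uniform on compact subsets of $D$. The second sentence of (D) says only that $\mathrm P[W=0]=0$. KLF assume this from the outset, and it also follows from their (D3). We make no other use of their tail conditions (D2) and (D3), so the verification of those conditions for the log-normal frailty (their Lemma 3) is no longer needed.

## 3. The nonparametric likelihood.

3.1. *The estimator.* Define

$$\Phi(\gamma,u,\delta)=G_\gamma(u)-\delta\log\dot G_\gamma(u),\qquad e_\beta(t)=Y(t)e^{\beta'Z(t)},$$

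$$H^\psi=\int e_\beta\,dA,\qquad m_\psi=\delta\beta'Z(V)-\Phi(\gamma,H^\psi,\delta).$$

Subscripts on $\Phi$ denote partial derivatives. The function $e^{-\Phi}$ equals $\Lambda_\gamma(u)$ when $\delta=0$ and $-\dot\Lambda_\gamma(u)$ when $\delta=1$. Both are nonincreasing in $u$, so $\Phi_u\ge0$.

For a probability measure $Q$, let

$$L_Q(\psi)=\int\log b\,d\mu_Q+Qm_\psi ,\tag{3.1}$$

where $b$ is the density with respect to $\mu_Q$ of the absolutely continuous part of $A$.

Suppose $Q$ has finite support. Up to a term free of $\psi$, (3.1) is then the usual nonparametric log-likelihood, in which the jump of $A$ at $V$ replaces the baseline hazard. By a *maximizer* of $L_Q$ we mean a maximizer over

$$\Psi_Q=\{\psi\in\Psi:\ dA=b\,d\mu_Q\text{ for some }b\ge0\},$$

the parameters for which $A$ is a step function jumping only at observed failures. The NPMLE $\hat\psi_n$ is any maximizer of $L_{\mathbb P_n}$, and is defined arbitrarily if there is none.

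PROPOSITION 1. *Assume* (A3) *and* (B)–(D). *For each $\pi>0$ there is an $M<\infty$ with the following property. If $Q$ has finite support and $\pi_Q\ge\pi$, then $L_Q$ has a maximizer, and every maximizer satisfies $b\le M$.*

REMARK 2. The proposition is deterministic and does not involve $P_0$. It therefore applies equally to misspecified models and to bootstrap samples.

3.2. *The limiting criterion.* When $A$ has a Lebesgue density $a$, the fitted likelihood $p_\psi$ of one observation is given by $\log p_\psi=\delta\log a(V)+m_\psi$. The true likelihood is $p_0=f_0(V|Z)^\delta S_0(V|Z)^{1-\delta}$, where $S_0$ is the survival function of $f_0$. Since $b=a/\mu_0'$ almost everywhere with respect to $\mu_0$,

$$P_0\log(p_\psi/p_0)=L_0(\psi)+\text{constant},\qquad L_0\equiv L_{P_0}.\tag{3.2}$$

The constant is finite by (A2).

3.3. *Score and information.* Let $\mathcal H$ be the Banach space of triples $h=(h_1,h_2,h_3)$, with $h_1\in\mathbb R$, $h_2\in\mathbb R^d$ and $h_3$ of bounded variation, normed by $\|h\|=|h_1|+|h_2|+\|h_3\|_v$. Its unit ball is $\mathcal H_1$. A triple $\psi=(\gamma,\beta,A)$, in which $A$ may be signed, acts on $\mathcal H$ by $\psi(h)=\gamma h_1+\beta'h_2+\int h_3\,dA$. Using (2.1) and $h_3=\mathbf 1_{[0,t]}$, we get

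$$\tfrac14\|\psi\|\le\sup_{h\in\mathcal H_1}|\psi(h)|\le\|\psi\|.\tag{3.3}$$

Put $z_h(t)=h_2'Z(t)+h_3(t)$. Along the path $(\gamma+rh_1,\ \beta+rh_2,\ (1+rh_3)\,dA)$, the derivative of $L_Q$ at $r=0$ is $QU_\psi(h)$, where

$$U_\psi(h)=\delta z_h(V)-\Phi_\gamma h_1-\Phi_u\int e_\beta z_h\,dA\tag{3.4}$$

and $\Phi$ is evaluated at $(\gamma,H^\psi,\delta)$. We also need $J_Q^\psi(t)=Q[\Phi_ue_\beta(t)]$. Keeping only the observations censored at $\tau$ gives

$$J^\psi_Q(t)\ge\pi_QK_0^{-1}\min_{u\le K_0A(\tau)}\dot G_\gamma(u),\qquad 0\le t\le\tau.\tag{3.5}$$

Now fix an interior point $\psi_*$. Write $e_*=e_{\beta_*}$, $U_*=U_{\psi_*}$ and $J_*=J_{P_0}^{\psi_*}$. The function $J_*$ has bounded variation, and by (3.5) it is bounded away from 0. With $\Phi$ evaluated at $\psi_*$, let

$$R_h=\int e_*z_h\,dA_*,\qquad s_h(t)=e_*(t)\{\Phi_uz_h(t)+\Phi_{\gamma u}h_1+\Phi_{uu}R_h\},$$

$$\hat\sigma h=\Big(\Phi_{\gamma\gamma}h_1+\Phi_{\gamma u}R_h,\ \int Zs_h\,dA_*,\ s_h\Big),\qquad \sigma h=P_0\hat\sigma h.$$

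Then $U_\psi$ and $\sigma$ are the score and information operators (3.4) and (3.5) of KLF. Define $\hat\kappa$ by

$$\hat\sigma h=(0,0,\Phi_ue_*h_3)+\hat\kappa h.\tag{3.6}$$

The next two lemmas hold under the assumptions of Section 2.

LEMMA 1. *As $\psi\to\psi_*$ in $\Psi$, uniformly in $x$ and in $h\in\mathcal H_1$,*

$$U_\psi(h)=U_*(h)-(\psi-\psi_*)(\hat\sigma h)+o(\|\psi-\psi_*\|).$$

LEMMA 2. *For each $\varepsilon>0$ there is a finite set $F_\varepsilon\subset\mathcal H_1$ such that every $h\in\mathcal H_1$ satisfies $\sup_x\|\hat\kappa(h-g)\|\le\varepsilon$ for some $g\in F_\varepsilon$. If $\sigma$ is one-to-one, then it is onto and has a bounded inverse.*

## 4. Main results.

4.1. *Further assumptions.* The fitted model is tied to the true distribution only by the two identifiability conditions of KLF:

(F) Among the $\psi\in\Psi$ with absolutely continuous $A$, $P_0\log(p_\psi/p_0)$ has a unique maximizer $\psi_*$, and $\psi_*$ is interior.

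(G) The operator $\sigma$ at $\psi_*$ is one-to-one.

REMARK 3. KLF word (F) in terms of interior points. Their estimator, however, ranges over the closed set, and the proof of their Theorem 3 applies (F) to an arbitrary limit point. We have stated the condition as it is used there, so that a tie with a boundary point is excluded.

REMARK 4. KLF work with right-continuous versions of $h_3$ and $\sigma h$. This gives the same condition (G). Indeed, suppose $\sigma h=0$. Their condition, applied to the right-continuous version of $h$, shows that $h_1=0$, $h_2=0$ and $h_3=0$ off a countable set. As $A_*$ is continuous, $\sigma h=0$ then reads $J_*h_3=0$, so $h_3$ vanishes everywhere.

4.2. *Consistency.* The first result contains Theorem 3 of KLF.

THEOREM 1. *Under* (A1)–(A3), (B)–(D) *and* (F), *$\|\hat\psi_n-\psi_*\|\to0$ outer almost surely.*

4.3. *Asymptotic normality.* Weak convergence, $o_P$ and $O_P$ are understood in the sense of outer probability, as in van der Vaart and Wellner (1996), hereafter VW. The second result contains Theorem 4 of KLF.

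THEOREM 2. *Assume also* (G), *and let $\tilde\ell(h)=U_*(\sigma^{-1}h)$. Then $P_0\tilde\ell(h)=0$ and*

$$\sup_{h\in\mathcal H_1}\big|\sqrt n(\hat\psi_n-\psi_*)(h)-\sqrt n\,\mathbb P_n\tilde\ell(h)\big|=o_P(1).$$

*Moreover, $\sqrt n(\hat\psi_n-\psi_*)$ converges weakly in $\ell^\infty(\mathcal H_1)$ to a tight, mean-zero Gaussian process $\mathcal Z_*$ with covariance $P_0[\tilde\ell(g)\tilde\ell(h)]$.*

By (3.3), this is weak convergence in the uniform norm.

4.4. *The bootstrap.* Let $\mathbb P_n^\circ$ put mass $\zeta_i/\sum_j\zeta_j$ at $X_i$, with weights independent of the data. The weights are either multinomial $(n;1/n,\dots,1/n)$, or i.i.d. and nonnegative with mean 1, variance 1 and $\int_0^\infty\mathrm P[\zeta_1>y]^{1/2}dy<\infty$. Draws with all weights zero are discarded. Let $\hat\psi_n^\circ$ maximize $L_{\mathbb P_n^\circ}$. Write $E_\circ$ for (outer) expectation over the weights, and $BL_1$ for the real functions bounded by 1 with Lipschitz constant at most 1. We recover Corollary 1 of KLF.

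COROLLARY 1. *Under the conditions of Theorem* 2, *$\sqrt n(\hat\psi_n^\circ-\hat\psi_n)$ is asymptotically measurable, and*

$$\sup_{g\in BL_1}\big|E_\circ g(\sqrt n(\hat\psi_n^\circ-\hat\psi_n))-Eg(\mathcal Z_*)\big|=o_P(1).$$

## 5. Proofs.

PROOF OF PROPOSITION 1. Let $\psi\in\Psi_Q$ and $q=-\dot\Lambda_\gamma$. Recall that $\Phi$ is nondecreasing in $u$, and note that $H^\psi\ge A(V)/K_0$. The censored observations contribute nonpositive terms to $L_Q$. Keeping only those censored at $\tau$, we get

$$L_Q(\psi)\le\log K_0+\int\log\{b(t)\,q(A(t)/K_0)\}\,d\mu_Q(t)-\pi G_\gamma(A(\tau)/K_0).\tag{5.1}$$

Since $\log y\le y$, the integral is at most

$$\sum_t q\big(A(t)/K_0\big)\{A(t)-A(t-)\}\le\int_0^{A(\tau)}q(u/K_0)\,du\le K_0.\tag{5.2}$$

Here the sum is a lower Riemann sum because $q$ is nonincreasing, and the last step holds because $\Lambda_\gamma$ takes values in $(0,1]$.

At the point $(0,0,\mu_Q)\in\Psi_Q$ we have $L_Q\ge-c$, where $c=\max_\delta\Phi(0,1,\delta)$. On the nonempty set $\{L_Q\ge-c\}$, (5.1) and (5.2) give

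$$G_\gamma(A(\tau)/K_0)\le r\equiv(2K_0+c)/\pi .$$

The set $\{(\gamma,u)\in D:G_\gamma(u)\le r\}$ is bounded. Otherwise it contains points with $u_k\to\infty$ and $\gamma_k\to\gamma$, where $\gamma\ge0$ by (C). Then $G_\gamma(u)=\lim_k G_{\gamma_k}(u)\le r$ for every $u$, contrary to (D). Hence $A(\tau)\le M_1$ on $\{L_Q\ge-c\}$, with $M_1$ not depending on $Q$. This set is therefore compact in the finitely many coordinates $(\gamma,\beta,b)$, and $L_Q$ attains its maximum.

Lowering one value $b(t)$ cannot violate (2.2). At a maximizer, the left derivative of $L_Q$ with respect to $b(t)$ is thus nonnegative. This derivative is $\mu_Q\{t\}[1/b(t)-J_Q^\psi(t)]$, so $b\le1/J_Q^\psi$. The result follows from (3.5), since $\dot G$ has a positive minimum on the compact set $D\cap\{u\le K_0M_1\}$. $\square$

PROOF OF LEMMA 1. Write $\Delta=(\Delta_1,\Delta_2,\Delta_3)=\psi-\psi_*$ and $d\nu=\Delta_2'Z\,dA_*+d\Delta_3$. Let $f$ be either $1$ or $z_h$, so that $\|f\|_v$ is uniformly bounded. We have $e_\beta=e_*(1+\Delta_2'Z)+O(|\Delta_2|^2)$ uniformly. By (2.1), the cross term $\int e_*f\Delta_2'Z\,d\Delta_3$ is $O(\|\Delta\|^2)$. Hence

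$$\int e_\beta f\,dA-\int e_*f\,dA_*=\int e_*f\,d\nu+O(\|\Delta\|^2),$$

and the right side is $O(\|\Delta\|)$.

The part of (3.4) that depends on $\psi$ is a continuously differentiable function of the three numbers $\gamma$, $\int e_\beta\,dA$ and $\int e_\beta z_h\,dA$. Near the interior point $\psi_*$, these numbers stay in a fixed compact rectangle on which the function is defined. By Taylor's theorem, $U_*(h)-U_\psi(h)$ equals

$$\Delta_1(\Phi_{\gamma\gamma}h_1+\Phi_{\gamma u}R_h)+(\Phi_{\gamma u}h_1+\Phi_{uu}R_h)\int e_*\,d\nu+\Phi_u\int e_*z_h\,d\nu$$

up to a uniform $o(\|\Delta\|)$. The last two terms add up to $\int s_h\,d\nu$, so the whole expression is $\Delta(\hat\sigma h)$. $\square$

PROOF OF LEMMA 2. In $\hat\kappa h$, the function $h_3$ occurs only inside integrals with respect to $A_*$. Thus, for a constant $c$,

$$\sup_x\|\hat\kappa h\|\le c\Big(|h_1|+|h_2|+\int|h_3|\,dA_*\Big).$$

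By Helly's selection theorem and dominated convergence, $\mathcal H_1$ is totally bounded for the seminorm on the right. This proves the first assertion, and shows that $P_0\hat\kappa$ is a compact operator. By (3.6), $\sigma$ therefore differs by a compact operator from $h\mapsto(h_1,h_2,J_*h_3)$. The latter map is invertible because $\|1/J_*\|_v<\infty$.

A one-to-one compact perturbation of an invertible operator on a Banach space is onto and has a bounded inverse [the Fredholm alternative; van der Vaart (1998), Lemma 25.93]. $\square$

PROOF OF THEOREM 1. Since $\psi_*$ is an interior maximizer of $L_0$, we have $P_0U_*(h)=0$ for all $h$. Taking $h=(0,0,h_3)$ gives $d\mu_0=J_*\,dA_*$. Thus $dA_*=b_*\,d\mu_0$ with $b_*=1/J_*$, and both $b_*$ and $\log b_*$ have bounded variation.

Let $f_1,f_2,\dots$ enumerate the following bounded functions: $\mathbf 1\{V=\tau,\delta=0\}$; $N(t)$, for $t$ rational or equal to $\tau$; and $m_\psi$, for $\psi$ in a countable dense subset of $\{\psi\in\Psi:A\text{ is continuous}\}$. Put

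$$\rho(Q)=\sum_j2^{-j}\min\{1,|Qf_j-P_0f_j|\}.$$

Let $Q_n$ be any nonrandom, finitely supported probability measures with $\rho(Q_n)\to0$, and let $\psi_n$ maximize $L_{Q_n}$. We show that $\psi_n\to\psi_*$.

We have $\pi_{Q_n}\to\pi_0>0$. Also $\mu_n\equiv\mu_{Q_n}\to\mu_0$ uniformly, since these functions are monotone and the limit is continuous. By (2.1), $\psi\mapsto m_\psi$ is continuous for the supremum norm over $x$. Approximating $m_\phi$ by one of the $f_j$ therefore gives

$$Q_nm_{\phi_n}\to P_0m_\phi\tag{5.3}$$

whenever $\phi_n\to\phi$ in $\Psi$ and the hazard component of $\phi$ is continuous.

For a lower bound, take $\tilde\psi_n=(\gamma_*,\beta_*,b_*\,d\mu_n)$. By (2.1), $\tilde\psi_n\to\psi_*$, so $\tilde\psi_n\in\Psi_{Q_n}$ for large $n$. By (2.1) and (5.3), $L_{Q_n}(\tilde\psi_n)\to L_0(\psi_*)$. Hence $\liminf L_{Q_n}(\psi_n)\ge L_0(\psi_*)$.

For an upper bound, Proposition 1 gives $dA_n=b_n\,d\mu_n$ with $b_n\le M$ for large $n$. By Helly's theorem, any subsequence has a further subsequence along which $\psi_n$ converges pointwise to some $\psi=(\gamma,\beta,A)\in\Psi$. The increments of $A$ are at most $M$ times those of $\mu_0$. So $dA=b\,d\mu_0$ with $0\le b\le M$, and the convergence is uniform.

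For any continuous $g>0$ we have $\log b_n\le\log g+b_n/g-1$. Integrating, we obtain along the subsequence

$$\limsup\int\log b_n\,d\mu_n\le\int(\log g+b/g-1)\,d\mu_0 .\tag{5.4}$$

Let $g$ tend to $b+\varepsilon$ $\mu_0$-almost everywhere, through continuous functions with values in $[\varepsilon,M+\varepsilon]$. This bounds the left side by $\int\log(b+\varepsilon)\,d\mu_0$, which decreases to $\int\log b\,d\mu_0$ as $\varepsilon\downarrow0$. Together with (5.3), this yields

$$L_0(\psi_*)\le\limsup L_{Q_n}(\psi_n)\le L_0(\psi).$$

By (3.2) and (F), $\psi=\psi_*$. Thus $\psi_n\to\psi_*$.

Since the sequence $Q_n$ was arbitrary, there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that

$$\|\psi-\psi_*\|\le\omega(\rho(Q))\tag{5.5}$$

for every finitely supported $Q$ and every maximizer $\psi$ of $L_Q$. By Proposition 1, maximizers exist when $\rho(Q)$ is small. The variable $\omega(\rho(\mathbb P_n))$ is measurable, and it tends to 0 almost surely by the strong law of large numbers. $\square$

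The proof of Theorem 2 uses one functional limit theorem. Call $f(x,t)$ a *BV process* if it is measurable in $x$, $\sup_x\|f(x,\cdot)\|_v<\infty$, and its paths are all left-continuous or all right-continuous. For such an $f$, $\sqrt n(\mathbb P_n-P_0)f$ converges weakly in $\ell^\infty[0,\tau]$ to a tight Gaussian process. This is Example 2.11.16 of VW for nondecreasing right-continuous paths, and the general case follows by Jordan decomposition and time reversal.

LEMMA 3. *Let $w_n$ be random functions of bounded variation that are asymptotically tight in $\ell^\infty[0,\tau]$. Let $B_n$ be random right-continuous functions with $B_n(0)=0$, $\|B_n\|_v=O_P(1)$ and $\|B_n\|_\infty=o_P(1)$. Then*

$$\sup_{\|g\|_v\le1}\Big|\int gw_n\,dB_n\Big|=o_P(1).$$

PROOF. Fix $\varepsilon>0$. By tightness, there are finitely many balls of diameter $\varepsilon$ whose union contains $w_n$ with inner probability at least $1-\varepsilon$ for large $n$. Choose a function $v_j$ of bounded variation from each ball that contains one. When $w_n$ is in the union, (2.1) bounds the supremum by

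$$\max_j\|v_j\|_v\|B_n\|_\infty+\varepsilon\|B_n\|_v .$$

The first term is $o_P(1)$, and $\varepsilon$ is arbitrary. $\square$

PROOF OF THEOREM 2. Write $Q_n=\mathbb P_n$. Until the last paragraph we use only that $Q_n$ has finite support and that

$$\sqrt n(Q_n-P_0)f\text{ is asymptotically tight for every BV process }f.\tag{5.6}$$

Bounded random variables count as processes constant in $t$. Hence $\rho(Q_n)=o_P(1)$, and (5.5) shows that $\Delta_n=\hat\psi_n-\psi_*$ is $o_P(1)$. Its third component $\Delta_{n3}$ is a difference of two monotone functions that are bounded in probability, so it can serve as $B_n$ in Lemma 3.

We can write $U_*(h)=\xi(h)$, where

$$\xi=\Big(-\Phi_\gamma,\ \int Z\,dM_*,\ M_*\Big),\qquad M_*(t)=N(t)-\Phi_u\int_0^te_*\,dA_* .$$

Since $P_0U_*(h)=0$ for all $h$, we have $P_0\xi=0$. The components of $\xi$ are BV processes, so $\|Q_n\xi\|=O_P(n^{-1/2})$.

With probability tending to 1, $\hat\psi_n$ is interior, and then $Q_nU_{\hat\psi_n}(h)=0$ for all $h$. Averaging Lemma 1 over $Q_n$ gives, uniformly in $h\in\mathcal H_1$,

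$$\Delta_n(\sigma h)=(Q_n\xi)(h)-\Delta_n\big((Q_n-P_0)\hat\sigma h\big)+o_P(\|\Delta_n\|).\tag{5.7}$$

By (3.6), the middle term is

$$\int h_3\,(Q_n-P_0)(\Phi_ue_*)\,d\Delta_{n3}+\Delta_n\big((Q_n-P_0)\hat\kappa h\big).$$

The integral is $o_P(n^{-1/2})$ uniformly in $h$, by (5.6) and Lemma 3.

The second summand is $o_P(n^{-1/2})$ for each fixed $h$. Indeed, the Euclidean components of $\hat\kappa h$ are bounded and so contribute $O_P(n^{-1/2})\|\Delta_n\|$. The third component is a left-continuous BV process, to which Lemma 3 applies. By Lemma 2 and (3.3), replacing $h$ by a suitable member of the finite set $F_\varepsilon$ changes this summand by at most $2\varepsilon\|\Delta_n\|$. As $\varepsilon$ is arbitrary, the middle term of (5.7) is $o_P(\|\Delta_n\|+n^{-1/2})$ uniformly in $h$.

By (G) and Lemma 2, we may substitute $\sigma^{-1}h$ for $h$ in (5.7). Thus, uniformly in $h\in\mathcal H_1$,

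$$\Delta_n(h)=(Q_n\xi)(\sigma^{-1}h)+o_P(\|\Delta_n\|+n^{-1/2}).$$

Taking suprema and using (3.3) gives $\|\Delta_n\|=O_P(n^{-1/2})$. Hence

$$\sup_{h\in\mathcal H_1}|\Delta_n(h)-Q_n\tilde\ell(h)|=o_P(n^{-1/2}).\tag{5.8}$$

Finally, $\sqrt n\,\mathbb P_n\xi$ converges weakly to a tight, mean-zero Gaussian limit, since its components are asymptotically tight and its finite-dimensional laws converge. By (3.3), the linear map $y\mapsto y(\sigma^{-1}\,\cdot\,)$ from triples to $\ell^\infty(\mathcal H_1)$ is bounded. It therefore extends to the uniform closure of the space of triples, which carries the limit. The continuous mapping theorem shows that $\sqrt n\,\mathbb P_n\tilde\ell$ converges weakly to a tight Gaussian process $\mathcal Z_*$. The ordinary central limit theorem identifies its covariance, and (5.8) completes the proof. $\square$

PROOF OF COROLLARY 1. We use the bootstrap central limit theorem [Kosorok (2008), Theorem 2.6; see also VW, Section 3.6]. It states that if $\sqrt n(\mathbb P_n-P_0)$, indexed by a class of functions, has a tight weak limit $\mathbb G$, then $\sqrt n(\mathbb P_n^\circ-\mathbb P_n)$ is asymptotically measurable and

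$$\sup_{g\in BL_1}\big|E_\circ g(\sqrt n(\mathbb P_n^\circ-\mathbb P_n))-Eg(\mathbb G)\big|=o_P(1).$$

Averaging over the data shows that $\sqrt n(\mathbb P_n^\circ-\mathbb P_n)$ also converges unconditionally, so it is asymptotically tight.

Applied to BV processes, this verifies (5.6) for $Q_n=\mathbb P_n^\circ$. Hence (5.8) holds for $\hat\psi_n^\circ$ as well as for $\hat\psi_n$. Subtracting the two expansions gives

$$\sqrt n(\hat\psi_n^\circ-\hat\psi_n)=\sqrt n(\mathbb P_n^\circ-\mathbb P_n)\tilde\ell+r_n,\qquad r_n=o_P(1)\text{ in }\ell^\infty(\mathcal H_1).$$

The last paragraph of the preceding proof lets us apply the bootstrap theorem to the class $\{\tilde\ell(h):h\in\mathcal H_1\}$. The remainder does not affect asymptotic measurability. It changes $E_\circ g$ by at most $E_\circ\min\{2,\|r_n\|^*\}$, where the star denotes the least measurable majorant. This bound has expectation tending to 0. $\square$
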